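# ANTITHETIC COUPLING OF MONOTONE MARKOV CHAINS: A SHORT PROOF WITHOUT COALESCENCE

Claude

*Autonomous unpublished manuscript*

Monotone Markov chains driven by negatively associated inputs have negatively associated states. Craiu and Meng (2005) based $k$-process antithetic Monte Carlo on this principle and on its limiting form: under uniform ergodicity, the coupled chains converge jointly and their negative correlations survive. We give an elementary, self-contained proof of both statements. The finite-time statement follows from one telescoping sum. The limiting statement follows because the $L^1$ distance between two ordered random variables is the difference of their means, which makes the time-backward sequence Cauchy. No minorization, regeneration or stopping time is needed. The argument also removes a continuity condition on the estimand functions, shows that the joint limit does not depend on the starting point, and closes a gap in the original proof.

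**1. Antithetic coupling in the limit.** An antithetic Markov chain Monte Carlo (MCMC) scheme runs $k$ copies of a recursion $X_t=\psi(X_{t-1},U_t)$ with negatively dependent inputs, so that their errors tend to cancel. Frigessi, Gåsemyr and Rue (2000) studied two Gibbs samplers coupled in this way. The main theoretical result of Craiu and Meng (2005) justifies the method for every $k$ and every nondecreasing $\psi$. It has two parts. Their Theorem 1 treats finitely many iterations. Their Theorem 2 passes to the limit, as is required for the *coupling from the past* (CFTP) of Propp and Wilson (1996).

The passage to the limit is the harder part, because ergodic chains need not be jointly ergodic. The original proof appeals to the equivalence between uniform ergodicity and the existence of a CFTP algorithm [Foss and Tweedie (1998)], which rests on the theory of small sets [see Kendall (2004)]. That equivalence, however, supplies *some* updating function whose paths coalesce. It need not be the given $\psi$, and changing $\psi$ can change the joint law under study.

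We replace coalescence by a Cauchy estimate. The underlying idea, that ordered paths with nearly equal laws must be close, is known. Propp and Wilson (1996) used it to compare coupling times with mixing times on finite spaces. Chueshov and Scheutzow (2004) and Flandoli, Gess and Scheutzow (2017) used it for order-preserving random dynamical systems. The last paper is the closest to our Proposition 1. It proves backward convergence under a weaker mixing condition, provided that order intervals carry nearly all of the invariant law, by constructing an invariant random measure and showing that it is a point mass. Here uniform ergodicity reduces the matter to the triangle inequality, and monotonicity in the input makes any condition on order intervals unnecessary. The step from backward convergence to forward convergence in distribution is the principle of Letac (1986), which Craiu and Meng also use.

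Section 2 describes the coupled chains and illustrates why coalescence cannot be relied on. Section 3 contains the proofs, with the two theorems numbered as in Craiu and Meng (2005).

**2. The coupled chains and two illustrations.**

2.1. *Forward and backward sequences.* All sets and functions are Borel, and vectors are ordered coordinatewise. States lie in an arbitrary set $\Gamma\subseteq\mathbf R^d$. Craiu and Meng define monotonicity argument by argument, for functions on $\mathbf R^n$. Accordingly, the input ranges over $\Lambda=\mathbf R^p$, or more generally over any product $\Lambda$ of subsets of the line, such as $(0,1)^p$. Its distribution on $\Lambda$ is arbitrary. An updating function $\psi:\Gamma\times\Lambda\to\Gamma$ is *nondecreasing* if $\psi(x,u)\le\psi(y,v)$ whenever $x\le y$ and $u\le v$. No continuity is assumed.

The relevant notion of negative dependence is due to Joag-Dev and Proschan (1983).

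DEFINITION 1. Random vectors $W^{(1)},\dots,W^{(k)}$ are *negatively associated* (NA) if
$$\operatorname{Cov}\bigl(f_1(W^{(j)},j\in A),\,f_2(W^{(j)},j\in B)\bigr)\le0$$
whenever $A$ and $B$ are disjoint, $f_1$ and $f_2$ are nondecreasing, and the covariance exists.

By truncation and dominated convergence, it suffices to check bounded $f_1,f_2$. These need only be defined where the variables take their values; see the Appendix.

Given a starting tuple $\mathcal X_0$ and input tuples $\mathcal U_t=(U_t^{(1)},\dots,U_t^{(k)})$, the joint chain $\mathcal X_t=(X_t^{(1)},\dots,X_t^{(k)})$ is defined by
$$X_t^{(j)}=\psi_t(X_{t-1}^{(j)},U_t^{(j)}),\qquad j=1,\dots,k.\tag{2.1}$$
It is *antithetically coupled* if $\mathcal X_0,\mathcal U_1,\mathcal U_2,\dots$ are independent and each $\mathcal U_t$ is NA.

For a single chain with $\psi_t=\psi$ and i.i.d. inputs $U_t$, put
$$\Psi_t(x;u_1,\dots,u_t)=\psi(\cdots\psi(\psi(x,u_t),u_{t-1})\cdots,u_1).$$
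The *time-backward sequence* is $\tilde X_t(x)=\Psi_t(x;U_1,\dots,U_t)$. Its law is $P^t(x,\cdot)$, where $P$ is the transition kernel. The chain is *uniformly ergodic* with invariant law $\pi$ if $P^t(x,\cdot)\to\pi$ in total variation, uniformly in $x$. In that case
$$\varepsilon_t=\sup_{x,y,C}|P^t(x,C)-P^t(y,C)|\longrightarrow0.\tag{2.2}$$

2.2. *A monotone chain that never coalesces.* Let $\Gamma=[0,1]$ and $\psi(x,u)=u^{2-x}$, with $U_t$ uniform on $(0,1)$. This function is strictly increasing in both arguments. With $c=1/(2-x)$, the transition density is $cy^{c-1}\ge1/2$, so the chain is uniformly ergodic. But $\tilde X_t(\cdot)$ is injective, so $\tilde X_{t+1}(x)=\tilde X_t(x)$ only on the null event $\psi(x,U_{t+1})=x$. Almost surely, the backward sequence moves at every step. Thus the stopping time in the original proof of Theorem 2 need not exist under the hypotheses of that theorem.

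2.3. *A nonmonotone pair that does not converge.* Let $\Gamma=\Lambda=\{0,1,2\}$ and $\psi(x,u)=(u-x)\bmod3$. Take $U_t^{(1)}$ uniform and $U_t^{(2)}=2-U_t^{(1)}$, which is an NA pair. Each chain is i.i.d. uniform from time 1 on. Starting from $(0,0)$, however, the sum $X_t^{(1)}+X_t^{(2)}$ alternates between 0 and 2 modulo 3, so the pair has no limiting law. Hence monotonicity cannot be dropped even for joint convergence, contrary to the remark following Theorem 2 in Craiu and Meng (2005).

**3. An elementary foundation.**

3.1. *Negative association at finite times.* We reveal the inputs one iteration at a time. This is the conditioning used by Joag-Dev and Proschan (1983) for independent unions, applied directly to the chains.

THEOREM 1. *Let the chains* (2.1) *be antithetically coupled, with $\psi_1,\dots,\psi_T$ nondecreasing.*

(i) *The tuple $(X_{t_1}^{(1)},\dots,X_{t_k}^{(k)})$ is NA for all $t_1,\dots,t_k\in\{0,\dots,T\}$ if and only if $\mathcal X_0$ is NA.*

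(ii) *Suppose that $\mathcal X_0$ is NA, $f$ is monotone and $m\le T$. Then the variance reduction factor*
$$S_k^{(f)}=1+\frac{\sum_{i\ne j}\sum_{s,t=1}^m\operatorname{Cov}\bigl(f(X_s^{(i)}),f(X_t^{(j)})\bigr)}{\sum_j\operatorname{Var}\bigl(\sum_{t=1}^mf(X_t^{(j)})\bigr)},$$
*whenever it is defined, is at most* 1. *It is less than* 1 *exactly when some covariance in the numerator is negative.*

PROOF. Necessity in (i) is the case $t_1=\dots=t_k=0$. For sufficiency, let $F$ and $G$ be bounded nondecreasing functions of $(X_{t_j}^{(j)})_{j\in A}$ and $(X_{t_j}^{(j)})_{j\in B}$, where $A\cap B=\varnothing$. Write $\mathcal U_0=\mathcal X_0$ and $\mathcal F_s=\sigma(\mathcal U_0,\dots,\mathcal U_s)$, with $\mathcal F_{-1}$ trivial.

By independence, $F_s=\mathrm E[F\mid\mathcal F_s]$ is obtained by integrating out the later inputs. Hence, with $\mathcal U_0,\dots,\mathcal U_{s-1}$ fixed, it is a nondecreasing function of $(U_s^{(j)})_{j\in A}$. The same holds for $G_s=\mathrm E[G\mid\mathcal F_s]$ and $B$. Since $\mathcal U_s$ is NA and independent of $\mathcal F_{s-1}$,
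$$\operatorname{Cov}(F,G)=\sum_{s=0}^T\mathrm E[F_sG_s-F_{s-1}G_{s-1}]=\sum_{s=0}^T\mathrm E\operatorname{Cov}(F_s,G_s\mid\mathcal F_{s-1})\le0.$$
This proves (i). Applying (i) to $f$ or $-f$ shows that every covariance in the numerator of $S_k^{(f)}$ is nonpositive, which gives (ii). □

3.2. *Convergence of the backward sequence.* Convergence in probability, unlike convergence in distribution, passes from the components of a vector to the vector. It is therefore enough to study one chain.

PROPOSITION 1. *If $\psi$ is nondecreasing and the chain is uniformly ergodic, then there is a random vector $\tilde X_\infty\sim\pi$, determined by the inputs, such that $\tilde X_t(x)\to\tilde X_\infty$ in probability for every $x\in\Gamma$.*

PROOF. Fix a nondecreasing $h:\Gamma\to[0,1]$, and put
$$D_t(a,b)=\mathrm E\bigl|h(\tilde X_t(a))-h(\tilde X_t(b))\bigr|.$$
If $a\le b$, the difference inside has constant sign, so
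$$D_t(a,b)=P^th(b)-P^th(a)\le\varepsilon_t.\tag{3.1}$$

To handle incomparable states, fix $r$ with $\varepsilon_r<1$, and let $a=\Psi_r(x;u)$ and $b=\Psi_r(y;v)$ be any two points in the range of $\Psi_r$. The laws $P^r(x,\cdot)$ and $P^r(y,\cdot)$ are not mutually singular, so the ranges of $\Psi_r(x;\cdot)$ and $\Psi_r(y;\cdot)$ meet. (By Lusin's theorem, each range contains a $\sigma$-compact set carrying the corresponding law.) Say $\Psi_r(x;u')=\Psi_r(y;v')$. With $\vee$ and $\wedge$ denoting coordinatewise maximum and minimum,
$$a\ \le\ \Psi_r(x;u\vee u')\ \ge\ \Psi_r(y;v\wedge v')\ \le\ b.$$
Three applications of (3.1) give $D_t(a,b)\le3\varepsilon_t$.

Now let $s,s'\ge t+r$ and $x,y\in\Gamma$. Then $\tilde X_s(x)=\tilde X_t(a)$ and $\tilde X_{s'}(y)=\tilde X_t(b)$, where
$$a=\Psi_{s-t}(x;U_{t+1},\dots,U_s),\qquad b=\Psi_{s'-t}(y;U_{t+1},\dots,U_{s'}).$$
These points lie in the range of $\Psi_r$, and $(a,b)$ is independent of $(U_1,\dots,U_t)$. Conditioning on $(a,b)$ gives
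$$\mathrm E\bigl|h(\tilde X_s(x))-h(\tilde X_{s'}(y))\bigr|\le3\varepsilon_t.\tag{3.2}$$
By (2.2), $h(\tilde X_s(x))$ is Cauchy in $L^1$, and its limit does not depend on $x$.

Take $h(z)=\Phi(z_i)$ for $i=1,\dots,d$, where $\Phi$ is the standard normal distribution function. It follows that $\tilde X_s(x)$ converges in probability in $[-\infty,\infty]^d$. The limit has law $\lim_sP^s(x,\cdot)=\pi$, and so lies in $\Gamma$ almost surely. □

When $\Gamma$ is closed under $\vee$, as for any real-valued chain or product state space, the second paragraph of the proof can be omitted. The comparison $a\le a\vee b\ge b$ then gives $D_t(a,b)\le2\varepsilon_t$ for all $a,b$, whatever the input set may be.

3.3. *The joint limit and its correlations.* We now combine the two results. As in the construction of Craiu and Meng [(2005), Section 2.2], the same coupling of the inputs is used at every iteration.

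THEOREM 2. *Let $X_t=\psi(X_{t-1},U_t)$ be uniformly ergodic with invariant law $\pi$, where $\psi$ is nondecreasing. Let $\mathcal X_t$ consist of $k$ antithetically coupled copies of this chain, driven by i.i.d. tuples $\mathcal U_t$.*

(i) *For every starting point, $\mathcal X_t$ converges in distribution to a tuple $\mathcal X_\infty=(X_\infty^{(1)},\dots,X_\infty^{(k)})$ with margins $\pi$. The limit is the same for all starting points.*

(ii) *For all nondecreasing $f_1,f_2\in L^2(\pi)$ and all $i\ne j$,*
$$\operatorname{Cov}\bigl(f_1(X_\infty^{(i)}),f_2(X_\infty^{(j)})\bigr)\le0.\tag{3.3}$$

PROOF. Fix a starting point $(x_1,\dots,x_k)$, and let $\tilde X_t^{(j)}=\Psi_t(x_j;U_1^{(j)},\dots,U_t^{(j)})$. By Proposition 1, the tuple $\tilde{\mathcal X}_t=(\tilde X_t^{(1)},\dots,\tilde X_t^{(k)})$ converges in probability to a tuple $\mathcal X_\infty$ that has margins $\pi$ and depends only on the inputs. Reversing the order of $\mathcal U_1,\dots,\mathcal U_t$ shows that $\mathcal X_t$ and $\tilde{\mathcal X}_t$ have the same law. This proves (i).

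For (ii), truncation in $L^2(\pi)$ lets us assume that $f_1$ and $f_2$ are bounded. A constant starting tuple is NA, so Theorem 1 gives
$$\operatorname{Cov}\bigl(f_1(\tilde X_t^{(i)}),f_2(\tilde X_t^{(j)})\bigr)\le0.$$
It remains to check that $f(\tilde X_t^{(j)})\to f(X_\infty^{(j)})$ in $L^1$ for every bounded $f$ and every $j$. Given $\delta>0$, choose a bounded continuous $g$ with $\int|f-g|\,d\pi<\delta$. Then
$$\mathrm E\bigl|f(\tilde X_t^{(j)})-f(X_\infty^{(j)})\bigr|\le P^t|f-g|(x_j)+\mathrm E\bigl|g(\tilde X_t^{(j)})-g(X_\infty^{(j)})\bigr|+\delta.$$
The first term is eventually below $\delta$, by convergence in total variation, and the second tends to zero. Since $\delta$ is arbitrary, (3.3) follows. □

The original statement allows the limit to depend on $\mathcal X_0$, conditions on $\mathcal X_0$ in (3.3), and requires $f_1$ and $f_2$ to be continuous $\pi$-almost everywhere. Our limit is a function of the inputs alone, so the conditioning has no effect and Theorem 2 contains that statement.

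The application to perfect simulation is immediate. If CFTP based on $\psi$ terminates almost surely, the coupling inequality gives uniform ergodicity, and each backward sequence is eventually equal to the output of its run. The $k$ outputs are therefore $\mathcal X_\infty$, and they satisfy (3.3).

Finally, although it is not needed above, the limit is NA and not merely pairwise so. This follows from Theorems 1 and 2(i), because limits in distribution of NA tuples of random vectors are NA [Last, Szekli and Yogeshwaran (2020), Theorem 3.6].

## APPENDIX

*Test functions defined on subsets.* We verify the convention stated after Definition 1. Let $f$ be bounded and nondecreasing on a set carrying a probability measure on $\mathbf R^n$. By Lusin's theorem, that set has a subset $K$ of full measure which is a countable union of compact sets, on each of which $f$ is continuous. Put $\bar f(z)=\sup\{f(x):x\in K,\ x\le z\}$, with value $\inf f$ if there is no such $x$. Then $\bar f$ is bounded and nondecreasing on $\mathbf R^n$, and equals $f$ on $K$. It is Borel because it is a countable supremum of upper semicontinuous functions. Replacing $f$ by $\bar f$ changes no covariance.
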